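\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\fix}{fix}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bl}{\bar\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{The Linear Programming Bound for Permutation Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine Delsarte's linear programming bound for permutation codes up to a factor $1+o(1)$ at every relative distance in $(0,1)$. It is the Singleton bound times a constant, which is given by a moment problem for the Poisson distribution. At all relative distances below $1/2$, other than reciprocals of integers, this gives an upper bound for codes that is smaller than every code--anticode bound. We also prove for large $n$ and all $t\leq n-3$ that the program for codes in $S_n$ with fewer than $t$ agreements equals the Singleton bound if and only if $n\geq2t+3$. This is also the exact range in which the eigenvalue method of Ellis, Friedgut and Pilpel proves the Deza--Frankl inequality for $t$-intersecting families.
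\end{abstract}

\tableofcontents

\section{Introduction}\label{intro}

For integers $1\leq t<n$ put
\[ d=n-t\;,\quad M=(n)_t=n!/d! \]
with $(x)_t$ the falling factorial. Let $A(n,t)$ be the largest size of a subset of the symmetric group $S_n$ in which any two distinct elements agree in fewer than $t$ positions. Such a subset is a permutation code with Hamming distances at least $d+1$. Its elements are determined by their first $t$ values, which gives the Singleton bound $A(n,t)\leq M$ \cite{FD}, \cite{BCD}. Equality amounts to the existence of a sharply $t$-transitive set.

For a partition $\lambda$ of $n$ let $\chi_\lambda$ be the irreducible character and $f^\lambda$ its degree. For a real class function $\mu$ write $\hat\mu(\lambda)=\sum_\sigma\mu(\sigma)\chi_\lambda(\sigma)$. We call $\mu$ admissible if
\[ \mu(\id)=1\;,\quad \mu(\sigma)=0\ \text{ for }t\leq\fix\sigma<n\;,\quad \hat\mu(\lambda)\geq0\ \text{ for all }\lambda, \]
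where $\fix\sigma$ is the number of fixed points. Let $L^*(n,t)$ be the maximum of $\sum_\sigma\mu(\sigma)$ over all admissible $\mu$, and $L(n,t)$ the maximum over all admissible $\mu\geq0$. The inner distribution of a code is admissible and non-negative, so $A(n,t)\leq L(n,t)$. This is the linear programming bound of Delsarte \cite{Delsarte}. It was computed for small $n$ by Tarnanen \cite{Tarnanen}, and applied at distance four by Dukes and Sawchuck \cite{DS}.

A family $\calF\subset S_n$ is $t$-intersecting if any two of its elements agree in at least $t$ positions. Since characters are positive definite, such a family and an admissible $\mu$ satisfy
\[ |\calF|=\sum_{\sigma,\pi\in\calF}\mu(\sigma\pi^{-1})\geq\frac{|\calF|^2}{n!}\sum_\sigma\mu(\sigma). \]
Hence
\begin{equation}\label{clique}
L(n,t)\leq L^*(n,t)\leq n!/|\calF|.
\end{equation}
For codes this is the code--anticode bound. For intersecting families, $n!/L^*(n,t)$ is the best bound that the weighted eigenvalue method can give. The standard examples are
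\[ \calF_r=\{\sigma\in S_n;\ \sigma\text{ fixes at least }t+r\text{ of the points }1,\ldots,t+2r\}. \]
Since $|\calF_0|=d!$ we have $L^*(n,t)\leq M$.

Deza and Frankl conjectured that $|\calF|\leq d!$ for fixed $t$ and large $n$ \cite{FD}. Ellis, Friedgut and Pilpel proved this by showing that $L^*(n,t)=M$ in that range \cite{EFP}. With other tools the inequality was extended to growing $t$ by Ellis and Lifshitz \cite{EL}, by Kupavskii and Zakharov \cite{KZ}, and by Keller, Lifshitz, Minzer and Sheinfeld \cite{KLMS}. Kupavskii proved that some $\calF_r$ is a largest $t$-intersecting family if $n>(1+\eps)t$ and $n$ is large in terms of $\eps$ \cite{Kupavskii}.

These extensions do not evaluate $L$ or $L^*$. For families of sets, the exact range in which eigenvalues prove the Erd\H{o}s--Ko--Rado bound was found by Wilson \cite{Wilson}. For binary and spherical codes, the exponential rate of Delsarte's bound was recently determined by Salmon \cite{Salmon}. To our knowledge both questions have remained open for permutations, and the purpose of this paper is to answer them.

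\begin{theorem}\label{exact theorem}
There is an absolute constant $n_0$ such that for $n\geq n_0$ and $1\leq t\leq n-3$
\[ L(n,t)=M\;\Leftrightarrow\;L^*(n,t)=M\;\Leftrightarrow\;n\geq2t+3. \]
\end{theorem}

Some restriction on $n$ is needed, because the Mathieu group of degree $12$ gives equality for $(n,t)=(12,5)$.

Let $\N=\{0,1,2,\ldots\}$. For $\tau>0$ let $X$ be a Poisson variable of mean $\tau$, and define
\begin{equation}\label{constant}
c(\tau)=\inf\{\tau^{-\deg q}\,\Ex\,q(X);\ q\in\R[x]\text{ monic},\ q\geq0\text{ on }\N\}.
\end{equation}

\begin{theorem}\label{limit theorem}
If $n\to\infty$ and $t/d\to\tau\in(0,\infty)$, then both $L(n,t)/M$ and $L^*(n,t)/M$ tend to $c(\tau)$. In particular
\[ A(n,t)\leq(c(\tau)+o(1))\,n!/d!. \]
The constant satisfies $c(\tau)=1$ for $\tau\leq1$ and $c(\tau)=1-2/\tau+2/\tau^2$ for $1\leq\tau\leq2$. In general
\begin{equation}\label{constant bounds}
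e^{-2\tau}\leq c(\tau)\leq\min_{r\in\N}r!\,\tau^{-r},
\end{equation}
and the second inequality is strict if $\tau>1$ is not an integer.
\end{theorem}

Here the relative distance is $1/(1+\tau)$. For fixed $r$ we have $|\calF_r|\sim d!\,\tau^r/r!$, and for all $r$ we have $|\calF_r|\leq d!\,(2n/d)^r/r!$. By Kupavskii's theorem the right side of (\ref{constant bounds}) is therefore the best constant obtainable from anticodes. At relative distance $3/7$, for instance, that constant is $3/4$, whereas $c(4/3)=5/8$.

The proofs organize the partitions of $n$ according to the length of the first row. After deletion of this row, the vanishing of a class function on permutations with at least $t$ fixed points is guaranteed by a condition on the first power sum in a generating series. We choose this series so as to imitate a sharply $t$-transitive set, just as Wilson's matrix imitates a Steiner system \cite{GG}.

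We begin with the case $t=2$ as an illustration. The general construction is given in \S\ref{polynomials}. Theorem \ref{exact theorem} is proved in \S\S\ref{exact}, \ref{upper}, and Theorem \ref{limit theorem} in \S\S\ref{upper}, \ref{moments}.

\section{The case $t=2$}\label{example}

Suppose that a sharply $2$-transitive set contains the identity. Then it has $n(n-2)$ elements with one fixed point and $n-1$ elements without fixed points. Its elements have $n(n-1)/2$ cycles of length two in total.

Let $a_2(\sigma)$ be the number of $2$-cycles of $\sigma$. For $t=2$ the construction of \S\ref{exact} starts from
\[ n!\,h(\sigma)=\begin{cases}
e\,(n-\tfrac32+a_2(\sigma))&\text{if }\fix\sigma=0,\\
e\,n(n-2)&\text{if }\fix\sigma=1,\\
0&\text{otherwise.}\end{cases} \]
If the numbers of fixed points and $2$-cycles of a random permutation were independent Poisson variables of means $1$ and $1/2$, then $h$ would reproduce the three counts exactly. In fact they are so only up to a very small error. So there are two tasks: to remove this error, and to prove that the remaining Fourier coefficients of $\delta_{\id}+h$ are non-negative. We carry out both uniformly in $t$. Nothing in the present section is used in the proofs.

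\section{Character polynomials}\label{polynomials}

We use the Schur functions $s_\alpha$, the power sums $p_k$ and the Hall inner product as in Macdonald \cite[Ch.~I]{Macdonald}. For a series $g$ of symmetric functions, $g(\alpha)$ is the coefficient of $s_\alpha$ and $g_{\leq m}$ is the part of degree at most $m$. Put
\[ Y=\exp\Big(-\sum_{k\geq2}p_k/k\Big)\;,\quad E=e^{-p_1}Y=\sum_{i\geq0}(-1)^is_{(1^i)}. \]
The character polynomials $X_\alpha$ are the class functions on $S_n$ defined by
\begin{equation}\label{generating}
\sum_\alpha X_\alpha(\sigma)s_\alpha=E\prod_k(1+p_k)^{a_k(\sigma)},
\end{equation}
with $a_k(\sigma)$ the number of $k$-cycles. Expanding the Jacobi--Trudi determinant for the sequence $(n-|\alpha|,\alpha)$ along its first row shows that $X_\alpha$ is the virtual character given by that determinant, see \cite[I.7, Ex.~14]{Macdonald}.

For a partition $\lambda$ of $n$ and $i\geq1$ let
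\[ \lambda^{(i)}=(\lambda_1+1,\ldots,\lambda_{i-1}+1,\lambda_{i+1},\lambda_{i+2},\ldots). \]
Its size $n-\lambda_i+i-1$ increases strictly with $i$. Reordering the rows of the determinant gives
\begin{equation}\label{straightening}
X_{\lambda^{(i)}}=(-1)^{i-1}\chi_\lambda,
\end{equation}
and all other $X_\alpha$ vanish. We write $\bl=\lambda^{(1)}$ and call $|\bl|=n-\lambda_1$ the level of $\lambda$.

The diagram $\lambda$ with its $i$-th row deleted differs from $\lambda$ by a horizontal strip and from $\alpha=\lambda^{(i)}$ by a vertical strip. Hence Pieri's rule gives
\begin{equation}\label{dimensions}
f^\lambda\leq2^nf^\alpha\;,\quad f^\alpha\leq2^{|\alpha|}f^\lambda.
\end{equation}
For $\alpha$ of size $m$ and $a\geq\alpha_1$ the hook formula reads
\begin{equation}\label{hook}
f^{(a,\alpha)}=\binom{a+m}{m}f^\alpha\,\omega(a,\alpha)\;,\quad
\omega(a,\alpha)=\prod_{j=1}^{\alpha_1}\Big(1+\frac{\alpha'_j}{a-j+1}\Big)^{-1}.
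\end{equation}
If $a>\alpha_1$, estimating the product factor by factor yields
\begin{equation}\label{omega}
1+\frac ma\leq\frac1{\omega(a,\alpha)}\leq\exp\frac m{a-\alpha_1}\;,\quad
\frac{\omega(a+1,\alpha)}{\omega(a,\alpha)}\leq\exp\frac m{(a-\alpha_1)^2}.
\end{equation}

Consider a series of the form
\begin{equation}\label{series}
r=e^{-p_1}P\;,\quad P=\sum_{s=1}^tP_s\frac{p_1^{t-s}}{(t-s)!},
\end{equation}
with $P_s\in\R[p_2,p_3,\ldots]$ of degree at most $s$. Then $P=(e^{p_1}r_{\leq t})_{\leq t}$, so $r$ is determined by $r_{\leq t}$. Using $\sum_{i\leq b}(-1)^i\binom ai=(-1)^b\binom{a-1}b$ we find for $|\alpha|=m>t$ that
\begin{equation}\label{tail}
r(\alpha)=\frac{(-1)^{m-t}}{(m-t-1)!}\sum_{l=0}^t\frac1{(m-l)(t-l)!}\sum_{|\beta|=l}r(\beta)f^{\alpha/\beta},
\end{equation}
where $f^{\alpha/\beta}$ counts standard skew tableaux. We also put
\[ b_s(\sigma)=\Big\langle P_s\,,\,Y\prod_{k\geq2}(1+p_k)^{a_k(\sigma)}\Big\rangle. \]

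A quantity is called negligible if its absolute value is at most $n^{-\kappa n}$ for large $n$. Here $\kappa>0$ and the threshold for $n$ are independent of $t$, $\lambda$ and $\sigma$. The letter $\eta$ stands for a negligible quantity that may change at each occurrence. Note that $C^n\eta$ is negligible for every constant $C$.

\begin{proposition}\label{construction}
Fix $C\geq1$ and $\eps>0$, and assume $d\geq2\eps n$. Let $r$ be as in (\ref{series}), with
\[ |r(\alpha)|\leq C^n(t-|\alpha|)!\,f^\alpha\quad\text{for }|\alpha|\leq t. \]
Let $\calS$ be a set of partitions of $n$ of level at most $t+\eps n$, containing all such partitions with $\lambda_2\leq\eps n$. Then there is a real class function $h$, vanishing where $\fix\sigma\geq t$, such that
\begin{equation}\label{values}
n!\,h(\sigma)=e\sum_{s=1}^u\frac{(-1)^{u-s}}{(u-s)!}b_s(\sigma)+\eta\,t!\quad\text{for }u=t-\fix\sigma\geq1,
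\end{equation}
and
\begin{equation}\label{coefficients}
\hat h(\lambda)=\begin{cases}r(\bl)+\eta f^\lambda&\text{if }\lambda\in\calS,\\ \eta f^\lambda&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Since $\sum_{|\beta|=l}f^\beta f^{\alpha/\beta}=f^\alpha$, formula (\ref{tail}) gives
\begin{equation}\label{decay}
|r(\alpha)|\leq nC^nf^\alpha/(m-t-1)!\quad\text{for }|\alpha|=m>t.
\end{equation}
By (\ref{straightening}) and (\ref{dimensions}) the sum $h_0=\sum_\alpha r(\alpha)X_\alpha/n!$ converges absolutely, and
\begin{equation}\label{alternating}
\hat h_0(\lambda)=\sum_{i\geq1}(-1)^{i-1}r(\lambda^{(i)}).
\end{equation}

The number $n!\,h_0(\sigma)$ is the inner product of $r$ with (\ref{generating}). This inner product factors into a part for $p_1$ and a part for the other power sums. With $j=\fix\sigma$, the first part is computed from
\[ \langle e^{-p_1}p_1^a/a!\,,\,e^{-p_1}(1+p_1)^j\rangle
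=\frac1{a!}\frac{d^a}{dx^a}\Big|_{x=-1}e^{-x}(1+x)^j. \]
This equals $e(-1)^{a-j}/(a-j)!$ for $a\geq j$ and is zero otherwise. Hence $h_0$ vanishes where $\fix\sigma\geq t$, and it satisfies (\ref{values}) without error term.

We now sort the terms of (\ref{alternating}). By (\ref{dimensions}) and (\ref{decay}), those with $|\lambda^{(i)}|>t+\eps n$ contribute at most
\[ nC^nf^\lambda\sum_{m>t+\eps n}\frac{2^m}{(m-t-1)!}=\eta f^\lambda. \]
Let $v(\lambda)$ be the sum of the remaining terms, leaving out $r(\bl)$ if $\lambda\in\calS$.

Suppose that $\alpha=\lambda^{(i)}$ occurs in $v(\lambda)$. Then $\lambda_1\geq d-\eps n\geq\eps n$, and either $i\geq2$ or $\lambda_2>\eps n$. In both cases $\alpha_1>\eps n$. Moreover $m=|\alpha|\leq n$, so the hypothesis and (\ref{decay}) give $|r(\alpha)|\leq n^2(2C)^nf^\alpha t!/m!$. By (\ref{hook}) we have
\[ \sum_{|\alpha|=m,\ \alpha_1>\eps n}(f^\alpha)^2\leq\sum_{a>\eps n}\binom ma^2(m-a)!\leq\frac{2^nm!}{\lceil\eps n\rceil!}=\eta\,m!. \]
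Together with $f^\lambda\leq2^nf^\alpha$ this shows that $\sum_\lambda|v(\lambda)|f^\lambda=\eta\,t!$.

Thus $g=\sum_\lambda v(\lambda)\chi_\lambda/n!$ satisfies $\hat g=v$ and $|g|\leq\eta\,t!/n!$. Let $g'$ agree with $g$ where $\fix\sigma<t$ and vanish elsewhere. At most $n!/t!$ permutations have $t$ or more fixed points, so $\widehat{g'}(\lambda)=v(\lambda)+\eta f^\lambda$. The function $h=h_0-g'$ has the required properties.
\end{proof}

The errors at the levels up to $t$ can be removed exactly. For this we use the conjugacy classes with one long cycle, an idea taken from \cite{EFP}.

\begin{lemma}\label{correction}
Let $n\geq2t+1$, and let numbers $w(\lambda)=\eta f^\lambda$ be given for all $\lambda$ of level at most $t$. There is a class function $g$, supported on the cycle types $(n-|\rho|,\rho)$ with $|\rho|\leq t$, such that $\hat g=w$ at the levels up to $t$. Moreover $\hat g(\lambda)=\eta f^\lambda$ for all $\lambda$, and $n!\,g(\sigma)=\eta\,t!$ for all $\sigma$.
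\end{lemma}

\begin{proof}
Put $\psi=(E^{-1}\sum w(\lambda)s_{\bl})_{\leq t}$. Let $\phi=\sum\phi_\rho p_\rho$ arise from $\psi$ by the substitution $p_k\mapsto p_k-1$ for all $k$. Let $g$ have total mass $\phi_\rho$ on the class $(n-|\rho|,\rho)$. Since $n-|\rho|>t$, formula (\ref{generating}) gives
\[ \sum_{|\bl|\leq t}\hat g(\lambda)s_{\bl}=(E\psi)_{\leq t}=\sum_{|\bl|\leq t}w(\lambda)s_{\bl}. \]

Multiplication by $E^{-1}$ adds horizontal strips, and the substitution removes vertical strips with signs. Such a strip changes the dimension by a factor at most $2^n$, and there are at most $2^{n+1}$ partitions of size at most $n$. Hence the Schur coefficients of $\phi$ satisfy $\phi(\beta)=\eta f^\beta$.

By the Murnaghan--Nakayama rule
\[ |\hat g(\lambda)|=\Big|\sum_\beta\phi(\beta)\langle s_\beta p_{n-|\beta|},s_\lambda\rangle\Big|\leq\sum_{\beta\subset\lambda}|\phi(\beta)|=\eta f^\lambda. \]
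On the class $(n-j,\rho)$ we have $n!\,g=(n-j)\sum_{|\beta|=j}\phi(\beta)\chi_\beta(\rho)$. This is $\eta\,j!$, and $j\leq t$.
\end{proof}

\section{The range $n\geq2t+3$}\label{exact}

In this section $n$ is large, $n\geq2t+3$ and $\eps=1/100$. We prove that $L(n,t)=M$. In (\ref{series}) take
\[ P=\big(Me^{p_1}-Y(1+p_1)^n\big)_{\leq t}\;,\quad P_s=M-(n)_{t-s}Y_{\leq s}. \]
This is allowed because the coefficient of $p_1^t$ is $M/t!-\binom nt=0$. Up to degree $t$ the series $r$ agrees with $M-E(1+p_1)^n$. So (\ref{generating}) at the identity gives
\begin{equation}\label{low levels}
r(\emptyset)=M-1\;,\quad r(\bl)=-f^\lambda\ \text{ for }1\leq|\bl|\leq t.
\end{equation}
The hypothesis of Proposition \ref{construction} holds with $C=2$. We need two positivity statements.

\begin{lemma}\label{class positivity}
For $\fix\sigma<t$ the sum in (\ref{values}) is at least $M/(2n)$.
\end{lemma}

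\begin{proof}
Pairing with $\exp(-\sum_{k\geq2}z^kp_k/k)$ is the substitution $p_k\mapsto-z^k$ for $k\geq2$. Hence $b_s=M(1-\theta_s)$, where $(d+1)\cdots(d+s)\theta_s$ is the coefficient of $z^s$ in
\[ \frac{e^{-z}}{(1-z)^2}\prod_{k\geq2}(1-z^k)^{a_k(\sigma)}=1+z+(\tfrac32-a_2(\sigma))z^2+\cdots. \]
On the circle $|z|=n^{-1/2}$ this function is bounded by an absolute constant. Since $d\geq n/2$, Cauchy's estimate gives $\sum_{s\geq1}|\theta_s|=O(n^{-1/2})$.

For $u\neq2$ we have $\sum_{i<u}(-1)^i/i!\geq1/3$, and the claim follows. For $u=2$ the sum is
\[ M(\theta_1-\theta_2)\geq\frac M{d+1}\Big(1-\frac3{2(d+2)}\Big)\geq\frac M{2n}.\qedhere \]
\end{proof}

\begin{lemma}\label{Fourier positivity}
If $t<|\bl|\leq t+\eps n$ and $\lambda_2\leq\eps n$, then $f^\lambda+r(\bl)\geq f^\lambda/n$.
\end{lemma}

\begin{proof}
For real $0\leq m\leq0.51n$ define the increasing function
\[ c_m=\frac{n+1}{n-m+1}\exp\Big(\frac m{(n-m-\eps n)^2}\Big)-1. \]
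We have $c_m\leq1.1$. Expansion at $m=(n-3)/2+k$, together with $t\leq(n-3)/2$, shows that
\begin{equation}\label{three}
c_t\leq1-3.8/n\;,\quad c_{t+1}\leq1+0.2/n\;,\quad c_{t+2}\leq1+4.2/n.
\end{equation}
For $\nu\subset\bl$ of size $m\geq1$, the branching rule, (\ref{hook}) and (\ref{omega}) give
\begin{equation}\label{branching}
\sum_{\beta\subset\nu,\ |\beta|=m-1}f^{(n-m+1,\beta)}=f^{(n-m+1,\nu)}-f^{(n-m,\nu)}\leq c_mf^{(n-m,\nu)}.
\end{equation}

From now on let $m=|\bl|=t+i$ and $\omega=\omega(\lambda_1,\bl)$. By (\ref{tail}) and (\ref{low levels}) we have
\[ \frac{r(\bl)}{f^\lambda}=\frac{(-1)^i}{(i-1)!}(B-S), \]
where
\[ B=\frac{\binom nt}{m\omega\binom nm}\;,\quad
S=\sum_{j=0}^t\frac1{(i+j)\,j!}\sum_{|\beta|=t-j}\frac{f^{(d+j,\beta)}f^{\bl/\beta}}{f^\lambda}. \]
Both are non-negative, and iteration of (\ref{branching}) yields
\[ S\leq\sum_{j=0}^t\frac{c_{t-j+1}\cdots c_{t+i}}{(i+j)\,j!}. \]

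If $i$ is odd we only need to bound $B$. Now $B\leq1.1^{i-1}/(\lambda_1\omega)$, and $\omega$ is bounded away from zero by (\ref{omega}). So $r(\bl)/f^\lambda\geq-O(1/n)$.

If $i\geq4$ is even, then $S/(i-1)!\leq1.1^ie/i!<1/2$.

There remains the case $i=2$. The weights $1/((j+2)j!)$ for $j\geq0$ have sum $1$, and the first is $1/2$. If $t\leq0.49n$, then $S\leq c_{t+2}\leq0.97$. Otherwise (\ref{three}) gives
\[ S\leq\tfrac12(1+4.4/n)+\tfrac12(1+0.6/n)+O(n^{-2})=1+2.5/n+O(n^{-2}), \]
while the first inequality of (\ref{omega}) gives
\[ B=\frac{t+1}{d(d-1)\omega}\geq\frac{tn}{d^3}\geq\frac{3.6}n. \]
Hence $1+B-S\geq1/n$.
\end{proof}

Let $\calS$ consist of the partitions of level at most $t$ and those of Lemma \ref{Fourier positivity}. Let $h$ be given by Proposition \ref{construction}, and let $g$ be given by Lemma \ref{correction} for $w(\lambda)=\hat h(\lambda)-r(\bl)$. Put
\[ \mu=\delta_{\id}+h-g. \]
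By (\ref{low levels}) the transform $\hat\mu$ equals $M$ at level $0$ and vanishes at the levels $1,\ldots,t$. It is positive at all other levels by (\ref{coefficients}) and Lemma \ref{Fourier positivity}. Since $M\geq t!$, Lemma \ref{class positivity} shows that $\mu(\sigma)>0$ for $\fix\sigma<t$.

The only class with $t\leq\fix\sigma<n$ on which $\mu$ could be non-zero has cycle type $(d,1^t)$. The permutation character $(\fix\sigma)_t$ contains the trivial character once, and all its constituents have level at most $t$. Therefore $\sum_\sigma\mu(\sigma)(\fix\sigma)_t=M$. The identity alone contributes $M$, so $\mu$ vanishes on that class too.

Thus $\mu$ is admissible and non-negative, and $L(n,t)=L^*(n,t)=M$.

\section{The upper bounds}\label{upper}

Let $\mu$ be admissible, of any sign, and put $a_\lambda=\hat\mu(\lambda)/M\geq0$. We have to bound $a_{(n)}$. The character induced from the trivial character of $S_k$ is $(\fix\sigma)_{n-k}=\sum_\lambda f^{\lambda/(k)}\chi_\lambda(\sigma)$. Pairing it with $\mu$ gives
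\begin{equation}\label{identities}
\sum_\lambda a_\lambda f^{\lambda/(k)}=d!/k!\quad\text{for }k\leq d.
\end{equation}

\begin{lemma}\label{skew}
Let $x=\lambda_1-k\geq0$ and $N=n-k\geq1$. Then
\[ f^{\lambda/(k+1)}\geq(x/N)f^{\lambda/(k)}. \]
If $n\to\infty$ with $x$ and $n/k$ bounded, then uniformly in $\lambda$
\[ f^{\lambda/(k)}=(1+o(1))\binom Nxf^{\bl}. \]
\end{lemma}

\begin{proof}
A standard tableau of shape $\lambda/(k)$ consists of a standard tableau $T$ of shape $\bl$ and a set $\{s_1<\cdots<s_x\}\subset\{1,\ldots,N\}$ of entries for the top row. The only condition is that $s_i-i<T(1,k+i)$ whenever $k+i\leq\lambda_2$.

If the set does not contain $1$, then replacing any of its elements by $1$ preserves this condition. So for fixed $T$ the number $1$ lies in at least as many allowed sets as any other number. This proves the first claim.

For the second claim we may assume $\lambda_2>k$. Put $b=n/k$. At most $bx$ boxes of $\bl$ lie to the right of column $k$. Remove the entries of a uniformly random $T$ in decreasing order, and suppose that the current shape $\nu$ has $\nu_1>k$. Consider the lowest box of its last column. For $s\leq k/2$ the box $s$ steps to its left has hook length at most $s+2b+1$. By the hook formula, the probability that this corner is removed next is at least
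\[ \frac1n\prod_{1\leq s\leq k/2}\Big(1+\frac1{s+2b}\Big)\geq\frac1{2b(2b+1)}. \]
So with probability $1-o(1)$ all entries of $T$ to the right of column $k$ exceed $|\bl|-\sqrt n$. For such $T$ every set with $s_x\leq|\bl|-\sqrt n$ is allowed, and these sets form a fraction $1-o(1)$ of all sets.
\end{proof}

\begin{proposition}\label{upper limit}
If $t/d\to\tau\in(0,\infty)$, then $\limsup L^*(n,t)/M\leq c(\tau)$.
\end{proposition}

\begin{proof}
Let $q(x)=\sum_{j=0}^Ry_j(x)_j$, with $y_R=1$, be non-negative on $\N$. Put $k=d-R$ and
\[ \Phi(\lambda)=\sum_{j=0}^Ry_jt^{j-R}f^{\lambda/(k+j)}. \]
Then $\Phi((n))\to1$. By (\ref{identities}) and $\Ex(X)_j=\tau^j$ we have $\sum a_\lambda\Phi(\lambda)\to\tau^{-R}\,\Ex\,q(X)$.

Let $x=\lambda_1-k$. If $x<0$ then $\Phi(\lambda)=0$. If $x$ exceeds a constant depending on $q$, the term $j=R$ dominates by the first part of Lemma \ref{skew}, and $\Phi(\lambda)\geq0$. For the remaining $x$ the second part gives
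\[ \Phi(\lambda)=(q(x)+o(1))\,t^{-R}f^{\lambda/(k)}. \]
Since $t^{-R}\sum a_\lambda f^{\lambda/(k)}$ is bounded by (\ref{identities}), the negative terms of $\sum a_\lambda\Phi(\lambda)$ have sum $o(1)$. Hence $a_{(n)}\leq\tau^{-R}\,\Ex\,q(X)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact theorem}]
By \S\ref{exact} it remains to show that $L^*(n,t)<M$ for $3\leq d\leq t+2$ and large $n$. If $d\leq t$ this follows from (\ref{clique}), because
\[ |\calF_1|-d!=\big((d-2)(t+1-d)-1\big)(d-2)!>0. \]

Let $d\in\{t+1,t+2\}$ and suppose $a_{(n)}=1$. Taking $k=d$ in (\ref{identities}) shows that $a_\lambda=0$ for all other $\lambda$ with $\lambda_1\geq d$. Taking $k=d-1$ gives $\sum_{\lambda_1=d-1}a_\lambda f^{\bl}=d-1$. Let $\xi$ be the part of this sum with $\lambda_2=d-1$. For the other terms $f^{\lambda/(d-2)}=(t+2)f^{\bl}$, so taking $k=d-2$ yields
\[ 1+(t+2)(d-1-\xi)\leq d(d-1). \]
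Hence $\xi\geq1/(t+2)$. We show that on the contrary $\xi=O(n^{-2})$.

Put $k=d-9$ and $N=n-k$, and consider $S_k\times S_N\subset S_n$. Let $Z$ be the sum of the squares of the Jucys--Murphy elements of $S_N$. It equals $\binom N2$ plus the sum of all $3$-cycles. It acts on the irreducible representation $\nu$ by the sum of the squared contents of the boxes of $\nu$.

Let $y$ be the product of $Z^3$ and the averaging idempotent of $S_k$. Every permutation in $y$ moves at most $d$ points, and the coefficient of the identity in $Z^3$ is $O(n^6)$. Fourier inversion gives
\[ \sum_\lambda a_\lambda\chi_\lambda(y)=d!\sum_\sigma\mu(\sigma)y(\sigma)=\frac{d!}{k!}\,O(n^6)=O(n^{15}). \]
All $\chi_\lambda(y)$ are non-negative. By Pieri's rule each constituent $\nu$ of the space of $S_k$-invariants in $\lambda$ has $\nu_1\geq\lambda_2$. So for $\lambda_1=\lambda_2=d-1$ we get from Lemma \ref{skew} that
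\[ \chi_\lambda(y)\geq\Big(\sum_{j<d-1}j^2\Big)^3f^{\lambda/(k)}\geq c'n^{17}f^{\bl} \]
with an absolute constant $c'>0$. Thus $\xi=O(n^{-2})$, a contradiction.
\end{proof}

\section{The moment problem}\label{moments}

For a non-negative sequence $G=(G_j)_{j\in\Z}$ write
\[ T_i(G)=\sum_{j\leq i}G_j/(i-j)!. \]
We call $G$ a profile if $T_i(G)=\tau^{-i}$ for all $i\geq1$. The sequence $G^0_j=e^{-\tau}\tau^{-j}$ satisfies this equation for all $i\in\Z$. The next lemma is a variant of the discrete moment problem, see Pr\'ekopa \cite{Prekopa}.

\begin{lemma}\label{duality}
Every profile satisfies $1-T_0(G)\leq c(\tau)$. There is a profile with $1-T_0(G)=c(\tau)$ and $T_{-1}(G)\leq\tau$.
\end{lemma}

\begin{proof}
We may assume $T_0(G)<\infty$. For $q=\sum_{j\leq R}y_j(x)_j$ of degree $R$ as in (\ref{constant}),
\[ 0\leq\sum_{x\in\N}G_{R-x}\frac{q(x)}{x!}=\sum_jy_jT_{R-j}(G)=\tau^{-R}\,\Ex\,q(X)-1+T_0(G). \]
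This proves the first claim.

Fix $R\geq1$. By the Richter--Tchakaloff theorem, some probability measure on a finite set $\{0,\ldots,N\}$, with $N\geq R$, has the same moments of degree less than $R$ as $X$. Among all such measures on this set, choose $\nu$ with least $R$-th moment.

The dual linear program runs over the monic polynomials of degree $R$ that are non-negative on $\{0,\ldots,N\}$. An optimal vertex $q$ has $R$ distinct roots in this set, and hence is non-negative on all of $\N$. By complementary slackness it vanishes on the support of $\nu$. Therefore
\[ \tau^R-\int(x)_R\,d\nu=\Ex\,q(X)\geq c(\tau)\tau^R. \]

Let $b$ be $R(R+1)/2$ minus the sum of the roots of $q$. Then $(x-b)q(x)-(x)_{R+1}$ has degree less than $R$. If $s$ is the least element of $\N$ that is not a root, the roots have sum at least $R(R+1)/2-s$, so $b\leq s$. Hence $(x-b)q(x)\geq0$ on $\N$, and
\[ \tau^{R+1}-\int(x)_{R+1}\,d\nu=\Ex\,(X-b)q(X)\geq0. \]

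Put $G_j=\tau^{-R}(R-j)!\,\nu(R-j)$ for $j\leq R$. Then $T_i(G)=\tau^{-R}\int(x)_{R-i}\,d\nu$, and so
\[ T_i(G)=\tau^{-i}\ \ (1\leq i\leq R)\;,\quad T_0(G)\leq1-c(\tau)\;,\quad T_{-1}(G)\leq\tau. \]
Each $G_j$ stays bounded as $R\to\infty$, so a subsequence converges pointwise. The inequalities pass to the limit by Fatou's lemma. So do the equalities, because $\sum_{j<-K}G_j/(i-j)!\leq T_0(G)/K$ for $i\geq1$.
\end{proof}

\begin{lemma}\label{properties}
The function $c$ has the properties stated in Theorem \ref{limit theorem}.
\end{lemma}

\begin{proof}
Subtracting $e^{-2\tau}(-1)^j/j!$ from $G_j^0$ for $j\geq0$ gives a profile with $T_0=1-e^{-2\tau}$. Hence $c(\tau)\geq e^{-2\tau}$.

The monic Charlier polynomial $C_r$ has $\Ex\,C_r(X)^2=r!\,\tau^r$, which gives the upper bound in (\ref{constant bounds}). Its roots are real, with sum $r\tau+\binom r2$ and product $\tau^r$. So if $r\geq1$ and $\tau$ is not an integer, some root $\rho$ is not an integer. In $C_r^2$ we may then replace the factor $(x-\rho)^2$ by $(x-\rho)^2-\delta$ for a small $\delta>0$, which lowers the expectation. For $\tau>1$ the minimum in (\ref{constant bounds}) is attained at some $r\geq1$, and strictness follows.

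The coefficients $G_j$ of the power series $e^{-x}((1-x/\tau)^{-1}-\gamma)$ form a profile with $T_0=1-\gamma$, provided they are non-negative. We have $j!\,G_j=v_j-(-1)^j\gamma$, where
\[ v_0=1\;,\quad v_j=(j/\tau)v_{j-1}+(-1)^j. \]
For $\tau\leq1$ we get $v_j\geq1$ for even $j$ and $v_j\geq0$ for odd $j$, so $\gamma=1$ is allowed.

For $1\leq\tau\leq2$ take $\gamma=v_2=1-2/\tau+2/\tau^2$, which lies in $[1/2,1]$. Then $v_1,v_3\geq-1/2$ and $v_4-v_2=2(6\gamma-1-\tau)/\tau^2\geq0$. It follows that $v_5>0$ and $v_j\geq1$ for $j\geq6$. Hence $c(\tau)\geq\gamma$, and $q=(x-1)(x-2)$ gives equality.
\end{proof}

\begin{lemma}\label{Laurent}
Let $0<\delta<1$ and $\gamma=(1-\delta)c(\tau)$. There is a Laurent polynomial $Q=\sum_{s=1}^KQ_sx^{-s}$ with $Q_1<0$, such that the coefficients of
\[ e^{-x}(Q-\gamma)=\sum_j\zeta_jx^j \]
satisfy $\zeta_j\geq-(1-\delta/2)G_j^0$ for all $j$.
\end{lemma}

\begin{proof}
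Take $G$ from the second part of Lemma \ref{duality}. Put $z=G-G^0$ and
\[ e^x\sum_{j\geq-K}z_jx^j=\sum_iW_ix^i\;,\quad \eps_K=\sum_{j<-K}|z_j|/(-j)!. \]
As $K\to\infty$ we have $\eps_K\to0$ and $W_{-1}\to T_{-1}(G)-\tau\leq0$. Moreover $|W_0+c(\tau)|\leq\eps_K$ and $|W_i|\leq\eps_K/i!$ for $i\geq1$.

Choose $\eps'_K\to0$ with $\eps'_K>\max(W_{-1},0)$, and put $Q^0=\sum_{i<0}W_ix^i-\eps'_Kx^{-1}$. Then $e^{-x}(Q^0-c(\tau))$ differs from $\sum_{j\geq-K}z_jx^j$ by a series that is coefficientwise dominated by $\eps_Ke^{2x}+\eps'_Kx^{-1}e^x$. The coefficients of the latter are $o(1)G_j^0$, uniformly in $j$. Since $z_j\geq-G_j^0$, we can take $Q=(1-\delta)Q^0$ with $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit theorem}]
By Proposition \ref{upper limit} and Lemma \ref{properties}, it suffices to prove $\liminf L(n,t)/M\geq\gamma$ for each $\gamma$ as in Lemma \ref{Laurent}. In (\ref{series}) take the constants
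\[ P_s=b_s=M\big(\gamma+Q_s/(t)_s\big), \]
with $Q_s=0$ for $s>K$. For $t>K$ this gives $r(\emptyset)=\gamma M$ and $r(\alpha)=0$ for $0<|\alpha|<t-K$. For $|\alpha|=t+j$ with $j\geq-K$ it gives
\begin{equation}\label{pure}
r(\alpha)=\binom ntf^\alpha\Big(\sum_{s=1}^KQ_s\frac{(-1)^{j+s}}{(j+s)!}-\frac{\gamma t}{t+j}\,\frac{(-1)^j}{j!}\Big),
\end{equation}
where terms with a negative factorial are omitted.

Fix $\eps>0$ small in terms of $\tau$ and $\delta$. Let $h$ be given by Proposition \ref{construction}, with $\calS$ the set of partitions of level at most $t+\eps n$ that have $\lambda_2\leq\eps n$.

For $u\neq2$ the sum in (\ref{values}) is at least $M(\gamma/3-o(1))$. For $u=2$ it is $M(-Q_1/t+O(t^{-2}))$. Since $\gamma>0$ and $Q_1<0$, we have $h\geq0$ for large $n$.

Let $\lambda\in\calS$ have level $t+j$ with $j\geq-K$. By (\ref{hook}), (\ref{omega}) and (\ref{pure}) there is a constant $C'$ with
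\[ |r(\bl)|/f^\lambda\leq(C')^{j+1}/j!\quad\text{for }j\geq0. \]
This is at most $1/2$ once $j$ exceeds a constant. For the finitely many other $j$, the bracket in (\ref{pure}) tends to $\zeta_j$, and the ratio $\binom nt/\binom n{t+j}$ tends to $\tau^j$. Also $1/\omega(\lambda_1,\bl)\leq e^{\tau+O(\eps)+o(1)}$, with an implied constant depending only on $\tau$. Hence
\[ r(\bl)/f^\lambda\geq-(1-\delta/2)e^{O(\eps)}-o(1)\geq-1+\delta/4. \]

By (\ref{coefficients}) we get $f^\lambda+\hat h(\lambda)\geq0$ for all $\lambda$. So $\delta_{\id}+h$ is admissible and non-negative, and its total mass is $1+\gamma M+\eta$.
\end{proof}

\section{Conclusions}

At any fixed relative distance, linear programming improves the Singleton bound for permutation codes by at most a constant factor. The limiting factor differs from one exactly below relative distance $1/2$. An improvement by an unbounded factor would therefore need constraints beyond those of Delsarte. The same holds for any proof that sharply $t$-transitive sets of large degree $n\geq2t+3$ do not exist.

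The inequality $|\calF|\leq(n-t)!$ that follows from Theorem \ref{exact theorem} is not new for large $n$, since it is contained in \cite{Kupavskii}. What is new is the exact range in which it has an eigenvalue proof. The inequality persists for $n=2t+1$ and $n=2t+2$, where such a proof is impossible. In this respect permutations differ from sets, for which Wilson's argument covers the whole range.

We have not computed $n_0$, and for $\tau>2$ we have no closed form for $c(\tau)$. It would be interesting to find its exponential rate of decay, which lies between $1$ and $2$ by (\ref{constant bounds}).

\end{document}
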